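\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Non-closed maximal ideals in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46H10}
\keywords{Maximal ideals, dense ideals, AF-algebras, weighted shifts, projectivity}

\begin{abstract}
A maximal two-sided ideal of a $C^*$-algebra need not be closed. Dense maximal ideals
exist in an AF-algebra with continuous trace, in a simple AF-algebra and in a group
$C^*$-algebra, so a question of N.~Ozawa has a negative answer. We also determine all
$C^*$-algebras that contain no $C^*$-subalgebra with a dense maximal ideal.
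\end{abstract}
\maketitle

\section{Introduction}

By an ideal of a $C^*$-algebra $A$ we mean a two-sided ideal which is not assumed to be
closed. It is maximal if it is maximal among all proper ideals. A maximal ideal is either
closed or dense, and when $A$ has a unit it cannot be dense. Algebras without a unit often
have many proper dense ideals, and in 2017 N.~Ozawa \cite{Ozawa} asked whether every
maximal ideal of a $C^*$-algebra is nevertheless closed.

The answer is known to be positive for some classes, including commutative
$C^*$-algebras. E.~Gardella and H.~Thiel proved that every proper ideal of a
$C^*$-algebra lies in a prime ideal, and recorded Ozawa's question as open
(\cite{GT}, Theorem 2.4 and Question 2.8). With K.~Kitamura they showed that prime
ideals, and hence maximal ones, are self-adjoint \cite{GKT}. We show that the answer to
the question is negative, even for very well-behaved algebras.

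\medskip

{\bf Theorem A.} {\it Each of the following classes contains a $C^*$-algebra with a dense
maximal ideal:

a) separable AF-algebras with continuous trace whose irreducible representations are all
finite-dimensional,

b) separable simple AF-algebras,

c) $C^*$-algebras of second countable locally compact metabelian groups.}

\medskip

Here a simple $C^*$-algebra is, as usual, one without non-trivial closed ideals.

In \cite{Shulman} T.~Shulman proved that the spectral radius is discontinuous on every
$C^*$-algebra which is not type I. She builds a weighted shift inside an AF-algebra, finds
that algebra as a subquotient by the theorem of Glimm and Sakai, and lifts the example
using projectivity of AF-telescopes. We follow the same plan. Our example also comes from
weighted shifts in an AF-algebra. For this algebra we prove a subquotient theorem which
reaches well inside the type I class, and this leads to an exact characterization.

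\medskip

{\bf Theorem B.} {\it For a $C^*$-algebra $A$ the following conditions are equivalent:

1) all maximal ideals of all $C^*$-subalgebras of $A$ are closed,

2) the same holds for those separable $C^*$-subalgebras of $A$ whose irreducible
representations are all finite-dimensional,

3) there are closed ideals $0=I_0\subseteq I_1\subseteq\ldots\subseteq I_n$ of $A$ such
that each $I_j/I_{j-1}$ is isomorphic to a $C^*$-algebra of compact operators and $A/I_n$
is subhomogeneous.}

\medskip

In particular, every $C^*$-algebra which is not type I contains a separable type I
$C^*$-algebra with a dense maximal ideal. So does $C[0,1]\otimes K(\ell^2)$, while the
Toeplitz algebra does not.

\section{Preliminaries}

Standard facts on hereditary subalgebras and AF-algebras can be found in \cite{Pedersen}
and \cite{Davidson}. We put $\N=\{1,2,\ldots\}$. Direct sums are $c_0$-sums, and $AxA$ is
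the linear span of the products $axb$ with $a,b\in A$. A {\it subquotient} of $A$ is a
quotient of a $C^*$-subalgebra of $A$ by a closed ideal.

\subsection{AF-telescopes and lifting}\label{lifting}

Let $B$ be the closure of an increasing union of finite-dimensional $C^*$-algebras $B_n$.
Its {\it telescope} $T(B)$ consists of those $f\in C_0((0,\infty],B)$ for which
$f(t)\in B_n$ whenever $t\le n$. The evaluation $ev_\infty$ maps $T(B)$ onto $B$. By a
theorem of Loring and Pedersen \cite{LP}, $T(B)$ is {\it projective}: every
$*$-homomorphism from $T(B)$ to a quotient $C^*$-algebra $E/J$ lifts to a
$*$-homomorphism into $E$. We note two well-known consequences.

\medskip

(L1) {\it A sequence of pairwise orthogonal positive contractions in $E/J$ lifts to such
a sequence in $E$.}

\medskip

Indeed, the telescope of $c_0$ is a direct sum of copies of $C_0(0,1]$.

\medskip

(L2) {\it Let $\pi$ be an irreducible representation of a $C^*$-algebra $D$ of dimension
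at least $n$. Then there is a hereditary subalgebra $D_1\subseteq D$ such that
$\pi(D_1)\ne0$ and $M_n(D_1)$ embeds into $D$.}

\medskip

To see this, fix an $n$-dimensional subspace $L$. By Kadison's transitivity theorem, the
$C^*$-algebra of all $x\in D$ such that $L$ reduces $\pi(x)$ is mapped onto $B(L)=M_n$.
The cone $C_0((0,1],M_n)$ is a telescope, so there is a $*$-homomorphism $\phi$ from it
to $D$ with $\pi(\phi(f))|_L=f(1)$. Let $\iota(t)=t$, $h=\phi(\iota\otimes e_{11})$ and
$D_1=\overline{hDh}$. If $\phi(\iota\otimes e_{i1})=w_ih$ is the polar decomposition in
$D^{**}$, then $(d_{ij})\mapsto\sum w_id_{ij}w_j^*$ is the required embedding.

\subsection{Algebras of compact operators and subhomogeneous algebras}

Up to isomorphism, the $C^*$-algebras of compact operators are the direct sums
$\bigoplus_iK(H_i)$. The closed ideal $S(A)$ generated by the projections $p\in A$ with
$pAp=\C p$ is of this form, and it contains every finite-dimensional hereditary
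subalgebra of $A$. Define closed ideals $S_n(A)$ by
$$S_0(A)=0,\qquad S_{n+1}(A)/S_n(A)=S(A/S_n(A)).$$
This is the beginning of the Cantor--Bendixson series studied in \cite{GK}.

A $C^*$-algebra is {\it subhomogeneous} if the dimensions of its irreducible
representations have a finite bound. By the Amitsur--Levitzki theorem, such an algebra
satisfies a polynomial identity. We will use Rowen's theorem \cite{Rowen}: in a semiprime
algebra with a polynomial identity, every non-zero ideal contains a non-zero central
element.

\subsection{Dense ideals}\label{dense}

A dense ideal $M$ of $A$ contains every projection $p\in A$, because $pMp$ is a dense
ideal of the unital algebra $pAp$. If $M$ is proper, then $A/M$ has no unit, because a
proper modular ideal of a Banach algebra is not dense.

Let $q:E\to B$ be a surjective $*$-homomorphism and $M$ a dense maximal ideal of $B$.
Then $q^{-1}(M)$ is a maximal ideal of $E$. It is not closed, since its image is not, and
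so it is dense.

\section{Proofs of Theorems A and B}

We first describe the basic example. Let $\Omega=\{0,1\}^{\N}$ be the compact space of
all subsets of $\N$, and let
$$Y_m=\{\omega\in\Omega:|\omega|\le m\},\qquad
X_m=\{\omega\in Y_m:\omega\subseteq[m,\infty)\}.$$
These sets are closed, and $X_m$ is homeomorphic to $Y_m$ for $m\ge1$. Put
$$\mathcal F=\bigoplus_{m\ge1}C(X_m,M_m).$$
For $l<n$ define $p_n,v_{ln}\in\mathcal F$ by their values at a point
$\omega=\{n_1<\ldots<n_r\}$ of $X_m$:
$$p_n(\omega)=\begin{cases}e_{jj},&n=n_j,\\0,&n\notin\omega,\end{cases}\qquad
v_{ln}(\omega)=\begin{cases}e_{j+1,j},&l=n_j,\ n=n_{j+1},\\0,&\text{otherwise.}\end{cases}$$
These functions depend only on $\omega\cap[1,n]$ and vanish on $X_m$ for $m>n$, so they
do belong to $\mathcal F$. The $p_n$ are pairwise orthogonal projections. Let
$\mathcal B$ be the hereditary subalgebra of $\mathcal F$ generated by them.

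A linear combination of the $v_{ln}$ is a weighted shift at each point $\omega$. Given
$g:\N\to\N$, call $\omega=\{n_1<\ldots<n_r\}$ {\it $g$-sparse} if $n_{j+1}\ge g(n_j)$ for
all $j<r$. At sparse points a shift carries the eigenvalues of $\sum2^{-n}p_n$ very far
along the sequence $(p_n)$. The next lemma uses this to show that a single element
generates the whole algebra modulo a proper dense ideal. We allow two families of partial
isometries for the sake of the group example.

\begin{lemma}\label{criterion}
Let $p_1,p_2,\ldots$ be pairwise orthogonal projections in a $C^*$-algebra $A$ such that
the sums $c_n=p_1+\ldots+p_n$ form an approximate unit. Let $v^i_{ln}\in p_nAp_l$, where
$l<n$ and $i=1,2$, be partial isometries, possibly zero. Assume that

(i) their final projections are pairwise orthogonal,

(ii) for each fixed $i$, their initial projections are pairwise orthogonal,

(iii) for every $g:\N\to\N$ and $\epsilon>0$ there is a tracial state $\tau$ on $A$ with
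$$\sum_i\sum_{l<n,\ n\ge g(l)}\tau\big(v^i_{ln}(v^i_{ln})^*\big)>1-\epsilon.$$
Then $A$ has a dense maximal ideal.
\end{lemma}

\begin{proof}
For $g:\N\to\N$ let
$$e_g=\sum_i\sum_{l<n,\ n\ge g(l)}v^i_{ln}(v^i_{ln})^*.$$
For each $n$ there are finitely many terms, and their sum is a subprojection of $p_n$.
Hence the series converges strictly to a projection in the multiplier algebra of $A$. If
$g\le g'$, then $1-e_g\le1-e_{g'}$. So the ideals $A(1-e_g)A$ form a directed family, and
$$I=\bigcup_gA(1-e_g)A$$
is an ideal. It is dense, because $p_n=p_n(1-e_g)p_n$ for the constant function $g=n+1$.
Put $a=\sum2^{-n}p_n$. We claim that
\begin{equation}\label{claim}
a\notin I,\qquad A=I+AaA.
\end{equation}

Suppose that $a=\sum_{j=1}^kx_j(1-e_g)y_j$. Take $\tau$ from (iii) for this $g$ and
$\epsilon=1/k$, and pass to the finite von Neumann algebra generated by its GNS
representation. There the range projection of $a$ is $\sum p_n=1$. The range projection
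of each $x_j(1-e_g)y_j$ has trace at most $\tau(1-e_g)$. Thus $1\le k\tau(1-e_g)<1$, a
contradiction.

Now let $x\in A$. Choose $0=m_0<m_1<m_2<\ldots$ with $\|(1-c_{m_j})x\|\le4^{-j}$ for
$j\ge1$. Put $c_0=0$, and $\mu_n=2^{-j}$ for $m_j<n\le m_{j+1}$. Then $x=by$, where
$$b=\sum_n\mu_np_n\in A,\qquad y=\sum_{j\ge0}2^j(c_{m_{j+1}}-c_{m_j})x\in A.$$
Choose $g$ such that $\mu_n\le4^{-l}$ whenever $n\ge g(l)$, and consider the weighted
shifts
$$w_i=\sum_{l<n,\ n\ge g(l)}(2^l\mu_n)^{1/2}\,v^i_{ln},\qquad i=1,2.$$
The coefficient of $v^i_{ln}$ is at most $\mu_n^{1/4}$, which tends to $0$. By (i) and
(ii) the series converge in norm, so $w_i\in A$. Since $v^i_{ln}a=2^{-l}v^i_{ln}$,
condition (ii) gives $w_1aw_1^*+w_2aw_2^*=be_g$. Therefore
$$x=b(1-e_g)y+w_1aw_1^*y+w_2aw_2^*y\in I+AaA,$$
and (\ref{claim}) is proved.

By Zorn's lemma there is an ideal $M$ which is maximal among the ideals containing $I$
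but not $a$. It is proper and dense. A strictly larger ideal contains both $I$ and $a$,
and so it equals $A$ by (\ref{claim}).
\end{proof}

\bigskip

{\it Proof of Theorem A.}
a) The algebra $\mathcal F$ belongs to the class in question, hence so does its
hereditary subalgebra $\mathcal B$. We apply Lemma \ref{criterion} to $\mathcal B$ with
$v^1_{ln}=v_{ln}$ and $v^2_{ln}=0$. Conditions (i) and (ii) hold because an element of
$\omega$ has at most one immediate predecessor and at most one immediate successor in
$\omega$. Given $g$ and $m$, choose a $g$-sparse $\omega\in X_m$ with $m$ elements. The
normalized trace at $\omega$ is a tracial state on $\mathcal B$, and for it the sum in
(iii) equals $(m-1)/m$. As $m$ is arbitrary, (iii) holds.

\medskip

b) Order the countable group of locally constant functions $\Omega\to\mathbb Q$ by taking
as positive cone the strictly positive functions together with $0$. This ordered group is
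unperforated, has the Riesz interpolation property, and each of its non-zero positive
elements is an order unit. By the Effros--Handelman--Shen theorem \cite{EHS} it is the
ordered $K_0$-group of a separable, stable, simple AF-algebra $\mathcal S$.

Let $\chi_n$ be the indicator function of $\{\omega:n\in\omega\}$. For $l<n$ let
$\chi_{ln}$ be that of $\{\omega:\omega\cap[l,n]=\{l,n\}\}$, and put
$f_{ln}=\chi_{ln}+2^{-l-n}$. By stability there are pairwise orthogonal projections
$p_n\in\mathcal S$ with $[p_n]=\chi_n+2^{-n}$. The hereditary subalgebra $A$ generated by
them is a simple AF-algebra. At each point of $\Omega$ we have
$$\sum_{l<n}f_{ln}<[p_n],\qquad\sum_{n=l+1}^Nf_{ln}<[p_l]\quad(N>l).$$
In an AF-algebra the ordered $K_0$-group determines subequivalence and equivalence of
projections. So for each $n$ there are pairwise orthogonal subprojections of $p_n$ with
classes $f_{ln}$, $l<n$. Likewise, for each $l$ we can choose one after another pairwise
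orthogonal subprojections of $p_l$ with classes $f_{ln}$, $n>l$. Let
$v^1_{ln}\in p_nAp_l$ be a partial isometry between the two projections chosen for
$f_{ln}$, and let $v^2_{ln}=0$. Then (i) and (ii) hold.

Let $\omega$ be a $g$-sparse set with $m$ elements. Evaluation at $\omega$ is a positive
homomorphism on $K_0$, and $\sum_n[p_n](\omega)=m+1$. Hence it is induced by a positive
trace on $A$ of norm $m+1$. For the normalized trace, the sum in (iii) is at least
$(m-1)/(m+1)$. So Lemma \ref{criterion} applies.

\medskip

c) Let $\Sigma$ be the symmetric group on three letters and $Z$ a subgroup of order two.
Let $G$ be the group of all sequences $(s_j)\in\Sigma^{\N}$ with $s_j\in Z$ for almost
all $j$, topologized so that $Z^{\N}$ is a compact open subgroup. It is second countable
and metabelian.

Write $R=\C[\Sigma]=\C\oplus\C\oplus M_2$. Let $t\in R$ be the projection of the trivial
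representation, and $r\in R$ the projection obtained by averaging over $Z$. We choose the
matrix units of $M_2$ so that $r=t+e_{11}$. The functions on $G$ which are supported in
$\Sigma^n\times\prod_{j>n}Z$ and depend there only on the first $n$ coordinates form a
convolution algebra isomorphic to $R^{\otimes n}$. The union of these algebras is dense
in $L^1(G)$. Hence $C^*(G)$ is the inductive limit of the $R^{\otimes n}$ under the maps
$x\mapsto x\otimes r$.

Let $c_n$ be the unit of $R^{\otimes n}$. Put $p_1=c_1$ and
$p_n=c_n-c_{n-1}=1^{\otimes(n-1)}\otimes(1-r)$ for $n\ge2$. Define
$$v^i_{ln}=1^{\otimes(l-1)}\otimes e_{i2}\otimes t^{\otimes(n-l-1)}\otimes e_{21}
\in R^{\otimes n}.$$
The initial and final projections of $v^i_{ln}$ are
$$1^{\otimes(l-1)}\otimes e_{22}\otimes t^{\otimes(n-l-1)}\otimes e_{11}\le p_l,$$
$$1^{\otimes(l-1)}\otimes e_{ii}\otimes t^{\otimes(n-l-1)}\otimes e_{22}\le p_n.$$
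Since $t,e_{11},e_{22}$ are pairwise orthogonal, (i) and (ii) hold.

Let $\rho$ be the two-dimensional irreducible representation of $\Sigma$, and let
$\{n_1<\ldots<n_m\}$ be $g$-sparse. Then
$(s_j)\mapsto\rho(s_{n_1})\otimes\ldots\otimes\rho(s_{n_m})$ is a representation of $G$
of dimension $2^m$. For $l=n_j$ and $n=n_{j+1}$ it sends $\sum_iv^i_{ln}(v^i_{ln})^*$ to
a projection of rank $2^j$. So for its normalized trace the sum in (iii) is at least
$2^{-m}\sum_{j=1}^{m-1}2^j=1-2^{1-m}$. Again Lemma \ref{criterion} applies.
\qed

\begin{remark}
The algebra $\mathcal B$ embeds into the CAR algebra. So the Glimm--Sakai theorem, used
as in \cite{Shulman}, makes it a subquotient of every $C^*$-algebra which is not type I.
The next two lemmas replace that theorem and cover the type I case as well.
\end{remark}

\begin{lemma}\label{commutative}
If $D$ is a hereditary subalgebra of $A$ and $D\not\subseteq S_n(A)$, then $C(Y_n)$ is a
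subquotient of $D$.
\end{lemma}

\begin{proof}
We use induction on $n$. The space $Y_0$ is a point, and $\C$ is a subquotient of every
non-zero $C^*$-algebra.

Assume the statement for $n$, and let $D\not\subseteq S_{n+1}(A)$. Choose a positive
$x\in D$ and $\epsilon>0$ with $y=(x-\epsilon)_+\notin S_{n+1}(A)$. The element
$e=\min(x/\epsilon,1)\in D$ acts as a unit on $\overline{yAy}\subseteq D$. The image of
$\overline{yAy}$ in $A/S_n(A)$ is hereditary and is not contained in $S(A/S_n(A))$. It is
therefore infinite-dimensional, and so contains an infinite sequence of pairwise
orthogonal non-zero positive contractions. By (L1) we get pairwise orthogonal positive
elements $y_i\in\overline{yAy}$, $i\in\N$, none of which lies in $S_n(A)$.

By the induction hypothesis there are $C^*$-subalgebras
$E_i\subseteq\overline{y_iAy_i}$ with quotient $C(Y_n)$. They generate their direct sum
$E$, and we obtain a surjection $q:E\to\bigoplus_iC(Y_n)$. Since $e$ acts as a unit on
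$E$, the algebra $E$ is an ideal of $C^*(E,e)$. So $q$ extends to a $*$-homomorphism from
$C^*(E,e)$ to the multiplier algebra of $\bigoplus_iC(Y_n)$, sending $e$ to $1$. Its range
is the unitization of $\bigoplus_iC(Y_n)$. This is $C(Y_{n+1})$, because
$Y_{n+1}\setminus\{\emptyset\}$ is the disjoint union of the compact open sets
$\{\omega:\min\omega=i\}$, each homeomorphic to $Y_n$.
\end{proof}

\begin{lemma}\label{subquotient}
If none of the algebras $A/S_n(A)$ is subhomogeneous, then $\mathcal F$ is a subquotient
of $A$.
\end{lemma}

\begin{proof}
Call a hereditary subalgebra $D\subseteq A$ {\it large} if for each $n$ there is an
irreducible representation $(\pi,H)$ of $A$ with
\begin{equation}\label{large}
\pi(S_n(A))=0,\qquad\dim\overline{\pi(D)H}\ge n.
\end{equation}
By assumption $A$ is large. Let $D$ be large, $m\ge1$ and $F=C(X_m,M_m)$. We will find in
$D$ a $C^*$-subalgebra with quotient $F$ and a large hereditary subalgebra orthogonal to
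it. Doing this successively for $m=1,2,\ldots$, each time inside the large subalgebra
just obtained, gives pairwise orthogonal subalgebras of $A$ whose direct sum has quotient
$\mathcal F$.

Take $\pi$ as in (\ref{large}) with $n=2m$. As $D$ is hereditary, it acts irreducibly on
$\overline{\pi(D)H}$. By (L2), $D$ contains a copy of $M_{2m}(D_1)$, where $D_1$ is
hereditary and $\pi(D_1)\ne0$. In particular $D_1\not\subseteq S_m(A)$. By Lemma
\ref{commutative}, $C(Y_m,M_{2m})$ is a subquotient of $D$, and hence so is $F\oplus F$.

Let $E\subseteq D$ be a $C^*$-subalgebra with a surjection $q:E\to F\oplus F$, and choose
$s=s^*\in E$ with $q(s)=(1,-1)$. Let $\alpha(t)=(2t-1)_+$ and $\beta(t)=\min(2t_+,1)$.
Put $u_\pm=\alpha(\pm s)$, $e_\pm=\beta(\pm s)$ and
$$E_\pm=\overline{u_\pm Eu_\pm},\qquad D_\pm=\overline{(1-e_\pm)D(1-e_\pm)}.$$
Both $E_+$ and $E_-$ have quotient $F$. The algebra $D_\pm$ is hereditary, and it is
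orthogonal to $E_\pm$ since $(1-e_\pm)u_\pm=0$. It remains to show that $D_+$ or $D_-$ is
large.

For any $n$ take $\pi$ as in (\ref{large}), and let $H_0=\overline{\pi(D)H}$. Then
$\overline{\pi(D_\pm)H}$ is the closure of $(1-\pi(e_\pm))H_0$. Since $e_-e_+=0$, we have
$1=(1-e_+)+(1-e_-)e_+$, so these two subspaces span $H_0$. One of them has dimension at
least $n/2$. The same sign occurs for infinitely many $n$, and since the ideals $S_n(A)$
increase, the corresponding algebra is large.
\end{proof}

For the opposite implication we need the following lemma. Its second half is a comparison
of singular values, of the kind that goes back to Calkin \cite{Calkin}.

\begin{lemma}\label{closed}
If $A$ is subhomogeneous, or is a $C^*$-algebra of compact operators, then every maximal
ideal of $A$ is closed.
\end{lemma}

\begin{proof}
Suppose that $M$ is a dense maximal ideal. Since $A^2=A$, the quotient $Q=A/M$ is a
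simple algebra with $Q^2=Q$.

Let $A$ be subhomogeneous. The unitization of $Q$ is semiprime and satisfies a polynomial
identity, so by Rowen's theorem $Q$ contains a central element $c\ne0$. By simplicity
$cQ=Q$ and the annihilator of $c$ in $Q$ is zero. If $ce=c$ with $e\in Q$, then
$c(ex-x)=c(xe-x)=0$ for all $x\in Q$. So $e$ is a unit of $Q$, contrary to
Section \ref{dense}.

Now let $A=\bigoplus_iK(H_i)$. Choose a positive $h\notin M$. Then $A=M+AhA$. Label by
$i=1,2,\ldots$ the at most countably many summands in which the component $h_i$ is
non-zero. Write $s_l(\cdot)$ for the $l$-th singular value, and put
$\lambda_{il}=s_l(h_i)$. For each $\delta>0$ only finitely many $\lambda_{il}$ exceed
$\delta$.

Define $b\in A$, supported in these summands, as follows. If $\dim H_i<\infty$, let
$b_i=\lambda_{i1}^{1/2}1$. Otherwise let $b_i$ be a positive compact operator with
$$s_j(b_i)=\lambda_{il}^{1/2}\quad\text{for}\quad(l-1)(i+l-1)<j\le l(i+l),\quad l\ge1.$$
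Write $b=z+\sum_{j=1}^kx_jhy_j$ with $z\in M$, and let $C=\sum\|x_j\|\|y_j\|$. If
$l\le\dim H_i<\infty$, then
$$s_l(z_i)\ge\lambda_{i1}^{1/2}-C\lambda_{i1}.$$
If $\dim H_i=\infty$ and $i+l>k$, then Ky Fan's inequality for a sum of $k+1$ operators
gives
$$s_l(z_i)\ge s_{(k+1)l}(b_i)-C\lambda_{il}\ge\lambda_{il}^{1/2}-C\lambda_{il}.$$
Consequently all but finitely many of the pairs $(i,l)$ with $\lambda_{il}>0$ satisfy
\begin{equation}\label{singular}
\sigma_{il}:=s_l(z_i)\ge\tfrac12\lambda_{il}^{1/2}>0.
\end{equation}

Choose orthonormal systems $(\xi_{il})_l$, $(\eta_{il})_l$, $(\zeta_{il})_l$ in $H_i$ with
$h\xi_{il}=\lambda_{il}\xi_{il}$ and $z\eta_{il}=\sigma_{il}\zeta_{il}$. Summing over the
pairs satisfying (\ref{singular}), put
$$u=\sum\Big(\frac{\lambda_{il}}{\sigma_{il}}\Big)^{1/2}
\langle\,\cdot\,,\zeta_{il}\rangle\xi_{il},\qquad
w=\sum\Big(\frac{\lambda_{il}}{\sigma_{il}}\Big)^{1/2}
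\langle\,\cdot\,,\xi_{il}\rangle\eta_{il}.$$
By (\ref{singular}) the coefficients tend to zero, so $u,w\in A$. The difference $h-uzw$
is a finite linear combination of rank one projections of $A$, and these belong to $M$.
Hence $h\in M$, a contradiction.
\end{proof}

\bigskip

{\it Proof of Theorem B.}
The implication 1) $\Rightarrow$ 2) is trivial.

2) $\Rightarrow$ 3). If 3) fails, then no $A/S_n(A)$ is subhomogeneous. By Lemma
\ref{subquotient} there are a $C^*$-subalgebra $E\subseteq A$ and a surjective
$*$-homomorphism $q:E\to\mathcal B$. Since $T(\mathcal B)$ is projective, there is a
$*$-homomorphism $\phi:T(\mathcal B)\to E$ with $q\circ\phi=ev_\infty$. Let $D$ be its
range. Then $q(D)=\mathcal B$, so $D$ has a dense maximal ideal by the proof of Theorem A
and Section \ref{dense}.

The algebra $C_0((0,\infty],\mathcal B)$ is separable, and all its irreducible
representations are finite-dimensional. Both properties pass to subquotients, and hence
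to $D$. Thus 2) fails.

3) $\Rightarrow$ 1). Let $M$ be a dense maximal ideal of a $C^*$-algebra $D$, and let $J$
be a closed ideal of $D$. If $J\subseteq M$, then $M/J$ is a dense maximal ideal of $D/J$.
Otherwise $J+M=D$, so $J/(J\cap M)\cong D/M$ and $J\cap M$ is a maximal ideal of $J$. It
is dense in $J$ because it contains $JM$. Thus $J$ or $D/J$ has a dense maximal ideal.

Now let $D$ be a $C^*$-subalgebra of $A$. The successive quotients of the series
$0\subseteq D\cap I_1\subseteq\ldots\subseteq D\cap I_n\subseteq D$ embed into the
algebras $I_j/I_{j-1}$ and $A/I_n$. By Lemma \ref{closed} none of them has a dense
maximal ideal. By the previous paragraph, neither does $D$.
\qed

\medskip

\begin{corollary}
For a countable discrete group $\Gamma$ the following conditions are equivalent:

1) all maximal ideals of all $C^*$-subalgebras of $C^*(\Gamma)$ are closed,

2) $\Gamma$ has an abelian subgroup of finite index.
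\end{corollary}

\begin{proof}
If 2) holds, then $C^*(\Gamma)$ is subhomogeneous and Theorem B gives 1). If 1) holds,
then $C^*(\Gamma)$ is type I by Theorem B, and this implies 2) by Thoma's theorem
\cite{Thoma}.
\end{proof}

\bigskip

Theorem B concerns all subalgebras at once, and we leave open the problem of deciding
when a given $C^*$-algebra itself has a dense maximal ideal. All our examples have
tracial states, and we do not know whether a stable example exists. In ring-theoretic
terms the problem takes the following form.

\begin{proposition}
A $C^*$-algebra $A$ has a dense maximal ideal if and only if it admits a homomorphism
onto a simple Jacobson radical algebra.
\end{proposition}

(So the algebras of Theorem A have simple radical rings as quotients. The first such ring
was found by S\k{a}siada, see \cite{SC}.)

\begin{proof}
Let $M$ be a dense maximal ideal. Every coset of $M$ contains an element of norm less
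than $1$, and such an element is quasi-invertible. Hence the simple algebra $A/M$ is
radical. Conversely, the kernel of a homomorphism onto a simple radical algebra is a
maximal ideal. It is not closed, because a non-zero $C^*$-algebra is semisimple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Calkin} J. W. Calkin, {\it Two-sided ideals and congruences in the ring of
bounded operators in Hilbert space}, Ann. of Math. 42 (1941), 839--873.

\bibitem{Davidson} K. R. Davidson, {\it $C^*$-algebras by example}, Fields Institute
Monographs 6, Amer. Math. Soc., 1996.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, {\it Dimension groups and
their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{GKT} E. Gardella, K. Kitamura and H. Thiel, {\it Semiprime ideals in
$C^*$-algebras}, preprint, 2023.

\bibitem{GT} E. Gardella and H. Thiel, {\it Prime ideals in $C^*$-algebras and
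applications to Lie theory}, arXiv:2306.16510.

\bibitem{GK} S. Ghasemi and P. Koszmider, {\it Noncommutative Cantor--Bendixson
derivatives and scattered $C^*$-algebras}, Topology Appl. 240 (2018), 183--209.

\bibitem{LP} T. A. Loring and G. K. Pedersen, {\it Projectivity, transitivity and
AF-telescopes}, Trans. Amer. Math. Soc. 350 (1998), 4313--4339.

\bibitem{Ozawa} N. Ozawa, {\it Is every maximal ideal in a $C^*$-algebra always closed?},
question on MathOverflow, 2017.

\bibitem{Pedersen} G. K. Pedersen, {\it $C^*$-algebras and their automorphism groups},
Academic Press, 1979.

\bibitem{Rowen} L. H. Rowen, {\it Some results on the center of a ring with polynomial
identity}, Bull. Amer. Math. Soc. 79 (1973), 219--223.

\bibitem{SC} E. S\k{a}siada and P. M. Cohn, {\it An example of a simple radical ring},
J. Algebra 5 (1967), 373--377.

\bibitem{Shulman} T. Shulman, {\it Continuity of spectral radius and type I
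$C^*$-algebras}, arXiv preprint, July 2017.

\bibitem{Thoma} E. Thoma, {\it Eine Charakterisierung diskreter Gruppen vom Typ I},
Invent. Math. 6 (1968), 190--196.

\end{thebibliography}

\end{document}
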